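\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb, hyperref}
\def\norm#1{\|#1\|}
\def\ol#1{\overline{#1}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\pt}{\partial_t}
\newcommand{\py}{\partial_y}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\Xs}{X^{\rm sy}}
\newcommand{\Xa}{X^{\rm as}}
\newcommand{\lo}{{\rm lo}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Nonuniqueness and ill-posedness]
{Nonuniqueness and sharp ill-posedness for the periodic Zakharov system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Zakharov system
\[
i\pt u+\Delta u=nu,\qquad \alpha^{-2}\pt^2n-\Delta n=\Delta|u|^2
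\]
on a flat torus is ill-posed in $H^s\times H^l\times H^{l-1}$ for all $s<\frac12$ and $l\in\R$, provided that the torus carries a three-wave resonance. This covers the standard system on the standard torus of any dimension. In dimensions one and two the exponent $\frac12$ is sharp, by the local theory of Takaoka and Kishimoto. For $l<0$ we construct arbitrarily small data with a continuum of solutions, each of which is a strong limit of smooth solutions. In particular, the system on $\R/2\pi\Z$ is well-posed in its symplectic phase space $L^2\times H^{-1/2}\times H^{-3/2}$ if and only if $\alpha$ is not an integer. The proof uses a lacunary sequence of unstable Langmuir waves. Normal form estimates and almost conservation laws show that the decay of each wave triggers the decay of the next lower one, so that a disturbance descends from infinite frequency in finite time.
\end{abstract}

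\maketitle
\tableofcontents

\section{Introduction}
We consider the Cauchy problem for the Zakharov system \cite{Zakharov},
\begin{equation}\label{eq:Z}
\left\{\begin{array}{ll}
i\pt u+\Delta u=nu, &(t,x)\in\R\times\T,\\
\alpha^{-2}\pt^2n-\Delta n=\Delta|u|^2,&\\
(u,n,\pt n)(0)=(u_0,n_0,n_1)\in H^{s,l},\hspace{1em}&H^{s,l}:=H^s\times H^l\times H^{l-1}.
\end{array}\right.
\end{equation}
Here $\T$ is a flat torus of dimension $d\ge1$, the Langmuir wave $u$ is complex-valued, the ion density $n$ is real-valued, and $\alpha>0$ is the sound speed. Smooth solutions for which $n_1$ has mean zero conserve
\begin{align*}
&\int_\T|u|^2\,dx, &&\text{(Mass)}\\
&\int_\T|\nabla u|^2+n|u|^2+\frac12n^2+\frac1{2\alpha^2}\big||\nabla|^{-1}\pt n\big|^2\,dx, &&\text{(Hamiltonian)}
\end{align*}
and the regularity of the associated symplectic phase space is $H^{0,-1/2}$.

Let $\Lambda$ be the frequency lattice of $\T$. We call $(\T,\alpha)$ \emph{resonant} if
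\begin{equation}\label{eq:res}
|k|^2-|k'|^2=\alpha|k-k'|\qquad\text{for some }k\ne k'\text{ in }\Lambda.
\end{equation}
On $\R/2\pi\Z$ this means exactly that $\alpha\in\N$. The standard system, $\alpha=1$ on $(\R/2\pi\Z)^d$, is resonant for every $d$. On any torus with $d\ge2$ the resonant speeds are dense (see Appendix \ref{sec:reduction}). Our subject is the resonant problem below $s=\frac12$.

\subsection{Nonuniqueness}
On $\R$ and $\R^2$ the system is locally well-posed in $H^{0,-1/2}$. This is due to Ginibre, Tsutsumi and Velo \cite{GTV} and to Bejenaru, Herr, Holmer and Tataru \cite{BHHT}, respectively. On the circle, Bourgain \cite{Bourgain} constructed an invariant Gibbs measure. Takaoka \cite{Takaoka} then proved local well-posedness in $H^{0,-1/2}$ in the nonresonant case, and in $H^{1/2,0}$ in the resonant case. Both regularities are the lowest that direct iteration can reach. Kishimoto \cite{Kishimoto} proved local well-posedness on all rectangular two-dimensional tori for $0\le s-l\le1$, $2s\ge l+1\ge1$, a range whose lowest point is again $H^{1/2,0}$. He also showed that the solution map is not $C^2$ when $d\ge2$ and $l<0$. See \cite{Kishimoto2} for unconditional uniqueness, and \cite{Wang} for recent work on global existence and blow-up in two dimensions.

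The failure of iteration does not rule out a continuous flow. To our knowledge, it was open whether such a flow exists for $s<\frac12$ and $l<0$, in particular on the phase space. Our first theorem shows that uniqueness fails there, even among strong limits of smooth solutions.

\begin{theorem}[Nonuniqueness]\label{thm:main}
Let $(\T,\alpha)$ be resonant, $s<\frac12$, $l<0$ and $T>0$. There exist $x_*\in\R^d$ and data $(u_0,n_0,n_1)$ of arbitrarily small $H^{s,l}$-norm with the following property. For every $t_0\in[0,T)$, \eqref{eq:Z} has a solution $(u,n,\pt n)\in C([0,T];H^{s,l})$ such that:

{\rm(a)} it is the limit in $C([0,T];H^{s,l})$ of a sequence of smooth solutions of the system;

{\rm(b)} the identity $n(t,\cdot+x_*)=n(t,\cdot)$ holds for $0\le t\le t_0$, and fails along a sequence of times decreasing to $t_0$.

In particular, different values of $t_0$ give different solutions with the same data.
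\end{theorem}

We construct these solutions in $C([0,T];H^{1/2-\delta,-\delta})$ with $\delta>0$ small. Hence the products in \eqref{eq:Z} are defined by the usual Sobolev multiplication law, and the mass is conserved. Property (a) distinguishes the theorem from the nonuniqueness of singular weak solutions obtained by convex integration, as in \cite{GMPR} for the generalized KdV equation.

\subsection{Ill-posedness}
Ill-posedness on $\R^d$ was studied by Holmer \cite{Holmer} and Grube \cite{Grube}. On rectangular two-dimensional tori, Kishimoto \cite[Theorem 1.2]{Kishimoto} proved ill-posedness for $s<\frac32$, $l\ge0$, $l>2s-1$. Our second theorem has no restriction on $l$ or $d$.

\begin{theorem}[Ill-posedness]\label{thm:ill}
Let $(\T,\alpha)$ be resonant, $s<\frac12$, $l\in\R$ and $T>0$. There is no continuous map from a neighborhood of the origin in $H^{s,l}$ to $C([0,T];H^{s,l})$ which agrees with the solution map on smooth solutions. More precisely:

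{\rm(a)} If $l<0$, there is no such map into $C([0,T];H^{s',l'})$ for any $s',l'\in\R$.

{\rm(b)} There are smooth solutions $(u^i,n^i)$ on $[0,T]$ with $n^i_0=n^i_1=0$, and times $t^i\to0$, such that $\norm{u^i_0}_{H^s}\to0$ and $\norm{n^i(t^i)}_{L^2}\to\infty$.
\end{theorem}

Thus the exponent $s=\frac12$ of \cite{Takaoka,Kishimoto} cannot be lowered in the resonant case, whatever Sobolev space is used for the wave data. Combined with \cite{Takaoka}, the theorem shows that \eqref{eq:Z} on $\R/2\pi\Z$ is locally well-posed in $H^{0,-1/2}$ if and only if $\alpha\notin\N$. So the continuous flow on the phase space, whose action on symplectic capacities was studied by Hong \cite{Hong}, has no counterpart at integer speeds. We do not treat nonresonant pairs with $d\ge2$.

Let us describe the proof. A Langmuir wave of frequency $N$ and amplitude $a$ can decay into a backward Langmuir wave and a sound wave. This classical instability has a rate of order $N^{1/2}|a|$, which is unbounded on balls of $H^s$ exactly when $s<\frac12$. We place such waves at lacunary frequencies $N_j$, with rates $(\log N_j)^3$. The data have a discrete symmetry, and a wave can decay only by breaking it. We add sound waves of frequencies $2N_{j+1}-2N_j$, which respect the symmetry. Through them, the decay at $N_{j+1}$ produces a perturbation of size about $N_{j+1}^{-2}$ at $N_j$. This perturbation becomes large within a time $O((\log N_j)^{-2})$, and these times are summable.

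Two points need care. First, we cannot follow a wave after it has decayed. We control it by almost conservation laws, and arrange that only its first decay matters to the next wave. Second, the two leading couplings between consecutive waves cancel, so the next term has to be computed.

The idea that errors can descend from infinitely small scales in finite time goes back to Lorenz \cite{Lorenz}. In fluid dynamics, Vishik \cite{Vishik} deduced nonuniqueness from instability, and Coiculescu and Palasek \cite{CP} obtained it from a cascade through lacunary frequencies. Our estimates use differentiation by parts, as in Babin, Ilyin and Titi \cite{BIT}. Erdo\u{g}an and Tzirakis \cite{ET} applied this method to prove smoothing for the periodic Zakharov system in the well-posed range. We also restrict to an invariant set of frequencies in order to remove unwanted resonances; a related device appears in \cite{QP}.

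\subsection{Notations}
We fix $T>0$, a number $0<\delta\le\frac1{100}$ and an integer $A\ge100/\delta$, and put $\sigma=1-4\delta$. For a large integer $N_1\equiv1\pmod4$ we define
\begin{equation}\label{eq:param}
\begin{gathered}
N_{j+1}=N_j^A,\qquad M_j=2N_{j+1}-2N_j,\qquad \varepsilon=N_1^{-\delta/2},\\
\ga_j=(\log N_j)^3,\qquad \rho_j=N_j^{20},\qquad \Delta_j=3\ga_j^{-1}\log N_{j+1}.
\end{gathered}
\end{equation}
Then $\ga_{j+1}=A^3\ga_j$, $\rho_j\le N_{j+1}^{\delta/5}$ and $\sum_{i\ge j}\Delta_i\le2\Delta_j=6A(\log N_j)^{-2}$.

Constants $C$, and those implicit in $\lesssim$, $\sim$ and $O(\cdot)$, may depend on $\T,\alpha,T,\delta,A$ and the pair $k,k'$ in \eqref{eq:res}, and on nothing else. The number $N_1$ is chosen last. We write $o(1)$ for a quantity which tends to zero as $N_1\to\infty$, uniformly in the parameters $j,J,t_0$ used below. Inequalities for derivatives of absolute values and norms hold almost everywhere. The Fourier coefficients of a function $v$ on $\R/2\pi\Z$ are defined by $v=\sum v_ke^{iky}$, and $P_L$ is the projection onto frequencies of modulus at most $L$.

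Section \ref{sec:bilinear} introduces a one-dimensional reduced system and proves bilinear and smoothing estimates for it. Section \ref{sec:apriori} gives a priori bounds for lacunary data. Section \ref{sec:cascade} establishes the cascade and proves both theorems. Appendix \ref{sec:reduction} contains the change of variables that leads to the reduced system.

\section{Bilinear and smoothing estimates}\label{sec:bilinear}
By Lemma \ref{lem:reduction}, it is enough to work with the system
\begin{equation}\label{eq:red}
i\pt v+\py^2v=nv,\qquad(\pt-c_\pm\py)n^\pm=\mp\py|v|^2,\qquad n=n^++n^-,
\end{equation}
on $\R/2\pi\Z$, where $c_+=0$ and $c_-=c\in(0,1]$ is fixed. The function $v$ has only odd frequencies, and the real functions $n^\pm$ have only nonzero even frequencies.

In the variables $a_k=e^{ik^2t}v_k$ and $b^\pm_m=e^{-ic_\pm mt}n^\pm_m$, the system reads
\begin{equation}\label{eq:ab}
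\begin{split}
\dot a_k&=-i\sum_\pm\sum_{k'\ne k}e^{i\Phi_\pm t}\,b^\pm_{k-k'}a_{k'},\\
\dot b^\pm_m&=\mp im\sum_{k-k'=m}e^{-i\Phi_\pm t}\,a_k\ol{a_{k'}},
\end{split}
\qquad\qquad\Phi_\pm=(k-k')(k+k'+c_\pm).
\end{equation}
We start with the size of the resonance function.

\begin{lemma}\label{lem:algebra}
Let $k\ne k'$ be odd and $H=\max(|k|,|k'|)$. Then $\Phi_\pm$ vanishes if and only if the sign is $+$ and $k'=-k$. In all other cases:

{\rm(a)} $|\Phi_\pm|\gtrsim H$;

{\rm(b)} $|\Phi_\pm|\gtrsim|k-k'|H$ if $kk'>0$;

{\rm(c)} $|\Phi_\pm|\gtrsim H^2$ if $\min(|k|,|k'|)<H/2$.
\end{lemma}
\begin{proof}
Since $k+k'$ is even and $0<c\le1$, the factor $k+k'+c_\pm$ vanishes only in the stated case. Otherwise its modulus is comparable to $1+|k+k'|$. It remains to note that $|k-k'|$ and $|k+k'|$ are equal, in some order, to $|k|+|k'|$ and $\big||k|-|k'|\big|$.
\end{proof}

Let $X$ be the vector with coordinates
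\[
x_k=|2k|^{1/2}a_k\quad(k\text{ odd}),\qquad b^\pm_m\quad(m>0\text{ even}).
\]
Recall that $b^\pm_{-m}=\ol{b^\pm_m}$. A \emph{weight} is an even function $w:\Z\to[1,\infty)$ with $w(\xi+\xi')\le w(\xi)w(\xi')$. For $\theta\in\R$ we set
\[
\norm X_{\theta,w}=\sum_kw(k)|k|^\theta|x_k|+\sum_\pm\sum_{m>0}w(m)m^\theta|b_m^\pm|,
\]
and we omit $w$ when $w=1$. Thus $\norm X_{-\delta}$ controls $v$ in $H^{1/2-\delta}$ and $n^\pm$ in $H^{-\delta}$.

We write \eqref{eq:ab} as
\begin{equation}\label{eq:X}
\dot X=Q(X,X),\qquad Q=R+Q_1+Q_2,
\end{equation}
with symmetric real-bilinear operators whose dependence on $t$ is suppressed. Here $R$ contains the monomials with $\Phi_\pm=0$, $Q_1$ contains those in case (c) of Lemma \ref{lem:algebra}, and $Q_2$ contains the rest. Let $B_i$ be obtained from $Q_i$ by replacing each exponential $e^{i\Phi t}$ by $e^{i\Phi t}/(i\Phi)$, and let $B=B_1+B_2$. Then
\begin{equation}\label{eq:parts}
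\frac d{dt}B_i(X,Y)=Q_i(X,Y)+B_i(\dot X,Y)+B_i(X,\dot Y).
\end{equation}

\begin{lemma}\label{lem:bilinear}
Let $w$ be a weight, $\theta_1,\theta_2\ge0$ and $\theta=\theta_1+\theta_2\le1$. Then
\begin{multline*}
\norm{Q_2(X,Y)}_{-\theta,w}+\norm{B(X,Y)}_{1-\theta,w}+\norm{B_1(X,Y)}_{\frac32-\theta,w}\\
\lesssim\norm X_{-\theta_1,w}\norm Y_{-\theta_2,w}.
\end{multline*}
If $\theta\le\frac12$, the same bound holds for $\norm{Q(X,Y)}_{-\frac12-\theta,w}$. For all real $\theta_1,\theta_2$,
\[
\norm{R(X,Y)}_{\theta_1+\theta_2,w}\lesssim\norm X_{\theta_1,w}\norm Y_{\theta_2,w}.
\]
These estimates remain true if any collection of monomials is deleted.
\end{lemma}
\begin{proof}
For a monomial, let $\la$ be the modulus of the output frequency, and let $\mu\ge\nu$ be the moduli of the input frequencies. Then $\mu\sim H$, $\la\le2\mu$ and $\mu\le\la+\nu\le2\la\nu$. In the coordinates of $X$, the coefficient has modulus $|k/k'|^{1/2}$ for a Schr\"odinger output and $\frac12|m||kk'|^{-1/2}$ for a wave output. In $R$ and $Q_2$ we have $|k|\sim|k'|$. By Lemma \ref{lem:algebra}, the coefficients are therefore bounded by constant multiples of
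\begin{equation}\label{eq:symbols}
Q:\ (\la/\nu)^{1/2},\qquad Q_2:\ \la/\mu,\qquad B_1:\ \la^{1/2}\mu^{-2},\qquad B:\ \la\mu^{-2}.
\end{equation}
The norms are of $\ell^1$ type, $w$ is submultiplicative, and a pair of inputs has $O(1)$ outputs. So the estimates reduce to
\[
(\la/\mu)^{1-\theta}\lesssim1,\qquad(\la/\mu)^{2-\theta}\lesssim1,\qquad(\mu/\la)^\theta\nu^{-1/2}\lesssim1,
\]
the last one for $\theta\le\frac12$. These follow from the relations between $\la,\mu,\nu$. For $R$ we have $\la\sim\mu\sim\nu$, and the coefficients are bounded.
\end{proof}

The next lemma says that the nonresonant part of the Duhamel term gains almost one derivative, even though $X$ lies below the threshold of the local theory.

\begin{lemma}\label{lem:smoothing}
Let $X=P_LX$ solve $\dot X=P_LQ(X,X)$ on $[0,t']$, where $t'\le T+1$. Suppose that $\norm X_{-\delta,w}\le\varepsilon$ on this interval. Then
\[
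E(t):=\int_0^tP_L(Q_1+Q_2)(X,X)\,dt''\qquad\text{satisfies}\qquad\norm{E(t)}_{\sigma,w}\lesssim\varepsilon^2.
\]
\end{lemma}
\begin{proof}
Write $E=E_1+E_2$ according to $Q_1+Q_2$. Lemma \ref{lem:bilinear} gives
\begin{equation}\label{eq:Xdot}
\norm{\dot X}_{-\frac12-2\delta,w}\lesssim\varepsilon^2.
\end{equation}
Hence \eqref{eq:parts} and the bound for $B_1$ give $\norm{E_1}_{1-3\delta,w}\lesssim\varepsilon^2$. Put $Z=X-E_1$. Since $\dot Z=P_L(R+Q_2)(X,X)$, we have
\[
\norm Z_{-\delta,w}\lesssim\varepsilon,\qquad\norm{\dot Z}_{-2\delta,w}\lesssim\varepsilon^2.
\]
In each monomial of $Q_2(X,X)$, we substitute $X=Z+E_1$ in every input whose frequency is at least $\mu/10$. The terms that contain $E_1$ are acceptable without integration by parts, because $\la^\sigma\mu^{-1+3\delta}\mu^\delta\lesssim1$. For the other terms there are two cases.

\textbf{Case I.} $\nu\ge\mu/10$. Both inputs are $Z$. By \eqref{eq:parts} and Lemma \ref{lem:bilinear}, the time integral is $O(\varepsilon^2)$ in the norm $\norm\cdot_{1-3\delta,w}$.

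\textbf{Case II.} $\nu<\mu/10$. Since $|k|$ and $|k'|$ differ by a factor of at most two, the low input is a wave coordinate of $X$, the high input is a Schr\"odinger coordinate of $Z$, and $kk'>0$. By Lemma \ref{lem:algebra} (b), integration by parts produces a coefficient $O(\mu^{-1}\nu^{-1})$. A derivative on the low input costs $\nu^{1/2+2\delta}$ by \eqref{eq:Xdot}, and the high input costs at most $\mu^{2\delta}$. As $\mu^{\sigma-1+2\delta}\nu^{-1/2+2\delta}\le1$, all resulting terms are acceptable.
\end{proof}

We record two structural facts. First, $R$ acts separately on the disjoint \emph{triads} $\{x_N,x_{-N},b^+_{2N}\}$, with $N>0$ odd. In the \emph{triad coordinates}
\[
(p,z,r)=(x_N,\,-i\,\ol{x_{-N}},\,b^+_{2N}),
\]
the equation $\dot X=R(X,X)$ becomes the three-wave system
\begin{equation}\label{eq:3wave}
\dot p=-r\bar z,\qquad\dot z=\bar pr,\qquad\dot r=pz.
\end{equation}
It conserves $|p|^2+|z|^2$, $|p|^2+|r|^2$ and $\operatorname{Im}(pz\bar r)$.

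Second, split $X=\Xs+\Xa$. The \emph{symmetric} part $\Xs$ consists of the coordinates with $k\equiv1$ or $m\equiv0\pmod4$. The \emph{antisymmetric} part $\Xa$ consists of those with $k\equiv3$ or $m\equiv2\pmod4$. The relation $m=k-k'$ gives
\begin{equation}\label{eq:as}
\frac d{dt}\Xa=2Q(\Xs,\Xa).
\end{equation}
If $N\equiv1\pmod 4$, then $p$ is symmetric, while $z$ and $r$ are antisymmetric.

\section{A priori bounds for lacunary data}\label{sec:apriori}
Fix $J\ge1$ and $t_0\in[0,T)$. We take the initial vector whose only nonzero coordinates are
\begin{equation}\label{eq:data}
x_{N_j}=\ga_j\quad(j\le J),\qquad b^+_{M_j}=\rho_j\quad(j<J),\qquad x_{-N_J}=-i\eta_J,
\end{equation}
where $\eta_J=N_J^{-5}e^{-\ga_Jt_0}$. Only the last coordinate is antisymmetric.

We call \emph{distinguished} the coordinates in the triads of $N_1,\dots,N_J$, together with $b^+_{M_j}$ for $j<J$. The latter belong to no triad, since $4$ divides $M_j$. Let $W$ be the vector obtained from $X$ by deleting all distinguished coordinates. For $j<J$ we use the weight
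\[
w_j(\xi)=\exp\big(N_j^{-1}\operatorname{dist}(\xi,N_{j+1}\Z)\big).
\]
By \eqref{eq:param}, $w_j\le e^2$ at every distinguished frequency.

\begin{proposition}\label{prop:apriori}
If $N_1$ is large, then \eqref{eq:X} has a smooth solution on $[0,T+1]$ with data \eqref{eq:data} and the following properties. Let $E=\int_0^t(Q_1+Q_2)(X,X)\,dt'$.

{\rm(a)} For $w=1$ and for $w=w_j$, $j<J$,
\[
\norm X_{-\delta,w}+\norm W_{\sigma,w}+\norm E_{\sigma,w}\lesssim\varepsilon.
\]
Moreover, $b^+_{M_j}=\rho_j+O(N_{j+1}^{-\sigma})$.

{\rm(b)} For $j\le J$, let $(p_j,z_j,r_j)$ be the triad coordinates of $X-E$ at $N_j$. They solve \eqref{eq:3wave} up to errors $O(N_j^{-1/2})$, and the three quantities
\begin{equation}\label{eq:almost}
|p_j|^2+|z_j|^2-\ga_j^2,\qquad|p_j|^2+|r_j|^2-\ga_j^2,\qquad\operatorname{Im}(p_jz_j\bar r_j)
\end{equation}
are $O(N_j^{-1/2})$.
\end{proposition}
\begin{proof}
Consider first the ordinary differential equation $\dot X=P_LQ(X,X)$ with $L\ge2N_J$. Let $w$ be any weight which is at most $e^2$ at the distinguished frequencies. Suppose that
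\begin{equation}\label{eq:boot}
\norm X_{-\delta,w}\le\varepsilon,\qquad\norm W_{\sigma,w}\le\varepsilon
\end{equation}
on $[0,t']\subset[0,T+1]$. Both inequalities are strict at $t=0$.

Lemma \ref{lem:smoothing} gives $\norm E_{\sigma,w}\lesssim\varepsilon^2$, and this implies the claim for $b^+_{M_j}$. The triads are disjoint, so the resonant term in the equation for $W$ is $P_LR(W,W)$. Since $W(0)=0$, Lemma \ref{lem:bilinear} yields $\norm W_{\sigma,w}\lesssim\varepsilon^2$.

Next, $\frac d{dt}(X-E)=P_LR(X,X)$. The triad coordinates of $X$ at $N_j$ are $O(N_j^\delta)$, and they differ from $(p_j,z_j,r_j)$ by $O(N_j^{-\sigma})$. Thus \eqref{eq:3wave} holds with errors $O(N_j^{\delta-\sigma})$, and the derivatives of the quantities \eqref{eq:almost} are $O(N_j^{3\delta-\sigma})$. This proves (b) on $[0,t']$. In particular the triad has size $O(\ga_j)$, and
\[
\norm{X-W}_{-\delta,w}\lesssim\sum_j\big(\ga_jN_j^{-\delta}+\rho_jN_{j+1}^{-\delta}\big)\lesssim N_1^{-4\delta/5}.
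\]
For large $N_1$ we have improved \eqref{eq:boot}. By continuity, the truncated solution exists and obeys all these bounds on $[0,T+1]$.

We may take $w=1$, $w=w_j$ and $w(\xi)=e^{|\xi|/N_J}$. The last choice gives exponential decay in frequency, uniformly in $L$. By \eqref{eq:Xdot} and the Arzel\`a--Ascoli theorem, a subsequence converges as $L\to\infty$ in every norm $\norm\cdot_\theta$, uniformly in time. The limit is a smooth solution with the stated bounds.
\end{proof}

From now on $X$ is this solution. Let $t_j$ be the first time at which
\[
|r_j|=\ga_j/10,
\]
with $t_j=T+1$ if there is no such time. We also define
\[
f_j=r_j\big(|p_j|^2-|z_j|^2\big),\qquad h(\tau)=\operatorname{sech}(\tau-\tau_*),
\]
where $\tau_*>0$ is determined by $h(0)=\frac1{10}$. For an exact solution of \eqref{eq:3wave}, $r(|p|^2-|z|^2)$ is the second derivative of $r$. The following lemma describes a triad up to and near its first decay.

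\begin{lemma}\label{lem:triad}
{\rm(a)} On $[0,t_j]$ we have $|x_{N_j}-\ga_j|\le|r_j|^2/\ga_j+1$.

{\rm(b)} On $[0,t_j]$ we have $|r_j(t)|\lesssim\ga_je^{\ga_j(t-t_j)/2}+N_j^{-1/4}$.

{\rm(c)} Suppose that $t_j\le T+\frac12$, and let $\vartheta=r_j(t_j)/|r_j(t_j)|$. Then, uniformly for $\tau$ in any fixed bounded interval,
\[
\ga_j^{-3}f_j(t_j+\tau/\ga_j)=\vartheta h''(\tau)+o(1).
\]
\end{lemma}
\begin{proof}
We drop the index $j$, except in $t_j$.

(a) On $[0,t_j]$, \eqref{eq:almost} gives $|p|\ge\ga/2$ and $\big||p|-\ga\big|\le|r|^2/\ga+O(N^{-1/2})$. Moreover,
\[
\frac d{dt}\arg p=\frac{\operatorname{Im}(pz\bar r)+O(\ga N^{-1/2})}{|p|^2}=O(N^{-1/2}).
\]
Hence $\arg p=O(N^{-1/2})$. Since $x_N=p+O(N^{-\sigma})$, the claim follows.

(b) Put $\xi_\pm=r\pm z$. As $|p-\ga|\le\ga/50$,
\[
|\dot\xi_\pm\mp\ga\xi_\pm|\le\frac\ga{50}(|\xi_+|+|\xi_-|)+CN^{-1/2}.
\]
The function $|\xi_-|-|\xi_+|$ vanishes at $t=0$, and its derivative is at most $CN^{-1/2}$. So $|\xi_-|\le|\xi_+|+CN^{-1/2}$, and consequently
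\[
\frac d{dt}|\xi_+|\ge\frac\ga2\big(|\xi_+|-N^{-1/4}\big).
\]
We integrate this from $t$ to $t_j$ and use $|\xi_+(t_j)|\lesssim\ga$.

(c) Gronwall's inequality gives, for $t\ge t'$,
\begin{equation}\label{eq:slow}
|z(t)|+|r(t)|\lesssim\big(|z(t')|+|r(t')|+N^{-1/2}\big)e^{2\ga(t-t')}.
\end{equation}
In particular $\ga t_j\gtrsim\log N$. Take any sequence of parameters with $N_1\to\infty$. Along a subsequence, $\vartheta$ converges, and $\ga^{-1}(p,z,r)(t_j+\tau/\ga)$ converges locally uniformly on $\R$ to an exact solution of \eqref{eq:3wave}. We use the same letters for the limits.

For $\tau\le0$ we have $p=(1-|r|^2)^{1/2}$ and $|z|=|r|$, by \eqref{eq:almost} and the proof of (a). By (b), $r\to0$ as $\tau\to-\infty$. Since $(r-z)'=-p(r-z)$, it follows that $r=z$. Then $r'=r(1-|r|^2)^{1/2}$ and $r(0)=\vartheta/10$. Therefore $r=z=\vartheta h$ and $p=-\tanh(\tau-\tau_*)$ for $\tau\le0$, and by uniqueness for all $\tau$. Finally $r(|p|^2-|z|^2)=r''=\vartheta h''$.
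\end{proof}

\section{Nonuniqueness and ill-posedness for $s<\frac12$}\label{sec:cascade}
Both theorems will follow from the next proposition. It says that the single antisymmetric coordinate in \eqref{eq:data} makes every triad decay shortly after $t_0$, however large $J$ is.

\begin{proposition}\label{prop:cascade}
Let $N_1$ be large. For all $J\ge1$ and $t_0\in[0,T)$,
\[
\sup_{0\le t\le t_0}\norm{\Xa(t)}_0\lesssim N_J^{-5}
\qquad\text{and}\qquad
t_0<t_j\le t_0+\sum_{i=j}^J\Delta_i\quad(1\le j\le J).
\]
\end{proposition}

We first compute the effect of the triad at $N_{j+1}$ on the lower frequencies. Fix $j\le J$, write $K=N_j$ and $N=N_{j+1}$, and let $\mathbf e$ be the unit vector of the coordinate $b^+_{2K}$. If $j<J$, we put
\[
P=P_{K^2},\qquad\kappa=\frac{\rho_j}{2N^2},\qquad\omega=2icK,\qquad
F=\frac{\kappa f_{j+1}}\omega,\qquad F_0=\frac{\kappa\ga_{j+1}^3}{|\omega|}.
\]
Then $|F|\le2F_0$ and $F_0\sim K^{19}N^{-2}\ga_{j+1}^3$.

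\begin{lemma}\label{lem:low}
Let $j<J$. There is an antisymmetric $C^1$ function $Y=PY$ on $[0,T+1]$ such that
\begin{equation}\label{eq:Yclose}
\norm{Y-P\Xa}_0\lesssim N^{-2}+\kappa(|z_{j+1}|+|r_{j+1}|)
\end{equation}
and
\begin{equation}\label{eq:Y}
\dot Y=2PQ(P\Xs,Y)+F\mathbf e+G,\qquad\norm G_0\lesssim\norm Y_0+K^{-1/2}F_0.
\end{equation}
\end{lemma}
\begin{proof}
In this proof $p,z,r,f,\ga$ carry the index $j+1$, while $\rho$ and $M$ carry the index $j$. Recall that $K^{100}\le N^\delta$ and $\sigma\ge\frac{24}{25}$. A term in the equation \eqref{eq:ab} for a frequency of modulus at most $K^2$ is called an \emph{error} if it has the form
\[
O(K^2N^{-2})+\frac d{dt}O(N^{-5/2}).
\]
Multiplication by $e^{-icmt}$, $|m|\le K^2$, preserves this form.

Decompose $X=PX+D+\Theta$, where $D$ consists of the triad at $N$ and the coordinate $b^+_M$. Correspondingly, $v=v^\lo+v^D+v^\Theta$ and $n=n^\lo+n^D+n^\Theta$. Thus $v^D$ has frequencies $\pm N$, and $n^D$ has frequencies $\pm2N$ and $\pm M$.

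By Proposition \ref{prop:apriori} with the weight $w_j$, we have $\norm{P_{N/2}\Theta}_0\lesssim e^{-K}$. The distinguished coordinates of $\Theta$ contribute $O(N_{j+2}^{-4\delta/5})=O(N^{-80})$ to $\norm\Theta_{-\delta}$. Hence
\begin{equation}\label{eq:Theta}
\norm\Theta_{-\delta}\lesssim N^{-\sigma-\delta},\qquad\sum_k|v^\Theta_k|\lesssim N^{-\frac12-\sigma},\qquad|v_{\pm N}|\lesssim\ga N^{-\frac12}.
\end{equation}
Together with $\sum|v_k|\lesssim1$ and $|n_m|\lesssim|m|^\delta$, these bounds give, for $N/2<|k|,|m|\le3N$,
\begin{equation}\label{eq:nv}
\begin{split}
(nv)_k&=\big((n^\lo+n^D)(v^\lo+v^D)\big)_k+O(N^{-\sigma}),\\
|\dot b^\pm_m|&=|m|\,\big|(|v|^2)_m\big|\lesssim\ga N^{1/2}.
\end{split}
\end{equation}

Now consider $PQ(X,X)-PQ(PX,PX)$. The frequency supports show that $PQ(D,D)=PQ(PX,D)=0$. The monomials with an input in $P_{N/2}\Theta$ have total size $O(Ne^{-K})$, and they include all of $PQ(PX,\Theta)$. By \eqref{eq:symbols}, the rest of $PQ(\Theta,\Theta)$ is $O(KN^{-1/2-2\sigma})$. These terms are errors. It remains to compute $2PQ(D,\Theta)$.

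\textbf{Case I.} \emph{Wave output $0<m\le K^2$.} We need the terms $-imv_k\ol{v_{k'}}$ with $k-k'=m$, in which one of $k,k'$ is $\pm N$. Call the other frequency the sideband. By \eqref{eq:red},
\[
-imv_k\ol{v_{k'}}=\frac1{k+k'}\Big(\frac d{dt}\big(v_k\ol{v_{k'}}\big)+i(nv)_k\ol{v_{k'}}-iv_k\ol{(nv)_{k'}}\Big),
\]
and $|k+k'|\sim N$. The total derivative is an error by \eqref{eq:Theta}. So is the term containing $(nv)_{\pm N}=O(\ga^2N^{-1/2})$.

At a sideband, \eqref{eq:nv} shows that the coefficient of $nv$ equals that of $n^Dv^D$ up to $O(K\ga N^{-1/2})$. This remainder contributes $O(K\ga^2N^{-2})$, again an error. The only sidebands present in $n^Dv^D$ are $\pm(N-2K)$, with coefficients $n^+_{\pm M}v_{\mp N}$. So only $m=2K$ is left, with $(k,k')=(N,N-2K)$ and $(k,k')=(-N+2K,-N)$. For these pairs $k+k'=M$ and $k+k'=-M$, respectively. Up to errors, their sum is
\[
-\frac{2i\rho}Mv_N\ol{v_{-N}}.
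\]
We have $-2iNv_N\ol{v_{-N}}=pz+O(\ga N^{-\sigma})$ and $M=2N+O(K)$. Thus, up to errors, the only additional terms in the wave equations are
\begin{equation}\label{eq:force1}
\kappa pz\ \text{ in }\ \dot b^+_{2K},\qquad-e^{-\omega t}\kappa pz\ \text{ in }\ \dot b^-_{2K}.
\end{equation}

\textbf{Case II.} \emph{Schr\"odinger output $|k|\le K^2$.} Here $\Phi=\Phi_\pm$ has modulus comparable to $N^2$. With $m=k-k'$, we use
\[
-ie^{i\Phi t}b^\pm_ma_{k'}=-\frac d{dt}\frac{e^{i\Phi t}b^\pm_ma_{k'}}\Phi+\frac{e^{i\Phi t}}\Phi\big(\dot b^\pm_ma_{k'}+b^\pm_m\dot a_{k'}\big).
\]
By \eqref{eq:Theta} and \eqref{eq:nv}, the total derivative is an error, and the term with $\dot b^\pm_m$ is $O(\ga^2N^{-2})$. If $k'=\pm N$, the last term is an error as well.

Otherwise the sign is $+$, $m\in\{\pm2N,\pm M\}$ and $\Phi=-4N^2+O(K^2N)$. Since $|k'|=2N+O(K^2)$, \eqref{eq:nv} gives
\[
\dot a_{k'}=-ie^{ik'^2t}(n^Dv^\lo)_{k'}+O(N^{-\sigma}).
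\]
Summing over $m$, we find that the additional term in $\dot a_k$ is, up to errors,
\begin{equation}\label{eq:force2}
-ie^{ik^2t}(Vv^\lo)_k,\qquad V=-\frac{(n^D)^2}{4N^2}.
\end{equation}
Only the coefficients $V_0$ and $V_{\pm2K}$ contribute. They satisfy
\[
V_0=O(1),\qquad V_{2K}=-\kappa r+O(\kappa N^{-\sigma}).
\]

\textbf{Definition of $Y$.} There are $O(K^2)$ low coordinates, and passing from $a_k$ to $x_k$ costs $O(K)$. Hence the antisymmetric part of all the errors is $\dot Z+O(K^5N^{-2})$ in the norm $\norm\cdot_0$, where $Z=PZ$ and $\norm Z_0\lesssim N^{-2}$. Put
\[
g=\kappa\Big(\frac{pz}\omega+\frac f{\omega^2}\Big).
\]
Let $Z'$ be the vector whose only nonzero coordinates are
\[
b^+_{2K}=-\kappa r+g,\qquad b^-_{2K}=-e^{-\omega t}g,
\]
and set $Y=P\Xa-Z+Z'$. Then \eqref{eq:Yclose} holds.

The density $n$ associated with $Z'$ has coefficient $-\kappa r$ at $2K$. Therefore $2PQ(P\Xs,Z')$ is the contribution of $V_{\pm2K}$ to the antisymmetric part of \eqref{eq:force2}, up to $O(N^{-2})$. The contribution of $V_0$ is $O(\norm Y_0+N^{-2})$. Also $\norm{PQ(P\Xs,Z)}_0\lesssim K^2N^{-2}$, by Lemma \ref{lem:bilinear}.

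It remains to add $\dot Z'$ to \eqref{eq:force1}. Proposition \ref{prop:apriori} (b) gives
\[
\dot r=pz+O(N^{-1/2}),\qquad\frac d{dt}(pz)=f+O(\ga N^{-1/2}),\qquad|\dot f|\lesssim\ga^4.
\]
Consequently
\begin{align*}
\kappa pz-\kappa\dot r+\dot g&=\kappa f/\omega+O(\kappa\ga^4K^{-2}),\\
-\kappa pz+\omega g-\dot g&=O(\kappa\ga^4K^{-2}).
\end{align*}
Since $\kappa\ga^4K^{-2}+K^5N^{-2}\lesssim K^{-1/2}F_0$, we obtain \eqref{eq:Y}.
\end{proof}

\begin{remark}
The two leading terms, $\kappa pz$ and $-\kappa\dot r$, cancel. The surviving force $F$ comes from the wave $n^-$, which takes part in no resonant triad. Deleting $n^-$ from \eqref{eq:red} gives the integrable system of Yajima and Oikawa \cite{YO}, to which our argument does not apply.
\end{remark}

If $j=J$, we let $P$ be the identity, $Y=\Xa$ and $F=F_0=0$. Then \eqref{eq:Y} holds with $G=0$, by \eqref{eq:as}. For every $j\le J$ we now remove the nonresonant terms from \eqref{eq:Y} by setting
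\[
U=Y-2PB(P\Xs,Y).
\]
This vector is antisymmetric, and $\norm{U-Y}_0\lesssim\varepsilon\norm Y_0$. Let $(0,U_z,U_r)$ be its triad coordinates at $K$, and let $U'$ be $U$ with this triad deleted. Define
\[
\zeta=U_r+U_z,\qquad\psi=|U_r-U_z|+\norm{U'}_0.
\]
Thus $\zeta$ is the unstable coordinate, and $|\zeta|+\psi\sim\norm Y_0$.

\begin{lemma}\label{lem:cone}
{\rm(a)} On $[0,t_j]$ we have
\begin{equation}\label{eq:cone}
\begin{split}
|\dot\zeta-\ga_j\zeta-F|&\le\Omega\,(|\zeta|+\psi)+CK^{-1/2}F_0,\\
\dot\psi&\le\frac{\ga_j}{100}\psi+\Omega\,(|\zeta|+\psi)+|F|+CK^{-1/2}F_0,
\end{split}
\end{equation}
where $\Omega=|r_j|^2/\ga_j+C\le\ga_j/50$.

{\rm(b)} Suppose that at some time $t'\le t_j$,
\begin{equation}\label{eq:incone}
\zeta\ne0,\qquad\psi\le2|\zeta|,\qquad\ga_j|\zeta|\ge100F_0.
\end{equation}
Then \eqref{eq:incone} holds on $[t',t_j]$. If also $|\zeta(t')|\ge N^{-2}$, then $t_j\le t'+\frac52\ga_j^{-1}\log N$.
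\end{lemma}
\begin{proof}
(a) By \eqref{eq:parts} and \eqref{eq:Y},
\[
\dot U=2PR(P\Xs,Y)+F\mathbf e+G-2PB(P\dot X^{\rm sy},Y)-2PB(P\Xs,\dot Y).
\]
Lemma \ref{lem:bilinear} gives
\[
\norm{\dot X}_{-\frac12-2\delta}\lesssim1,\qquad\norm{\dot Y}_{-\frac12-\delta}\lesssim\norm Y_0+K^{-1/2}F_0.
\]
By the same lemma, the two terms containing $B$ are $O(\norm Y_0+K^{-1/2}F_0)$ in the norm $\norm\cdot_0$, and
\[
\norm{R(P\Xs,Y-U)}_0\lesssim\norm X_{-\delta}\norm{Y-U}_\delta\lesssim\norm Y_0.
\]
Hence
\[
\dot U=2PR(P\Xs,U)+F\mathbf e+O(\norm U_0+K^{-1/2}F_0).
\]
The operator $2PR(P\Xs,\cdot)$ acts triad by triad. At $K$ it maps $(U_z,U_r)$ to $(\ol{x_K}U_r,x_KU_z)$. On the lower distinguished triads its norm is at most $2\ga_{j-1}\le\ga_j/100$. The higher distinguished triads are removed by $P$. On all other triads its norm is $O(1)$, by the bound for $W$. Now \eqref{eq:cone} follows from Lemma \ref{lem:triad} (a).

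(b) Under \eqref{eq:incone} we have $|F|+CK^{-1/2}F_0\le\frac3{100}\ga_j|\zeta|$ and $\Omega(|\zeta|+\psi)\le\frac3{50}\ga_j|\zeta|$. Therefore
\[
\frac d{dt}|\zeta|\ge\frac9{10}\ga_j|\zeta|,\qquad\dot\psi\le\frac15\ga_j|\zeta|.
\]
So $|\zeta|$ and $2|\zeta|-\psi$ increase strictly, and \eqref{eq:incone} persists. On the other hand, $|\zeta|\lesssim\norm Y_0\lesssim\ga_j$ by Proposition \ref{prop:apriori} and \eqref{eq:Yclose}, because the coordinates $b^+_{M_i}$ are symmetric. Thus $\frac9{10}\ga_j(t_j-t')\le\log(C\ga_jN^2)$, which gives the last claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cascade}]
We may assume that $2\Delta_1\le\frac12$. We argue by downward induction on $j$.

\textbf{The case $j=J$.} At $t=0$, both $|\zeta|$ and $\psi$ equal $(1+o(1))\eta_J$. So \eqref{eq:incone} holds on $[0,t_J]$. As long as $\norm{\Xa}_0\le\frac12$, we have $|r_J|\le1$ and $\Omega\lesssim1$. Then \eqref{eq:cone} gives $\frac d{dt}\log|\zeta|=\ga_J+O(1)$, that is,
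\[
\norm{\Xa(t)}_0\sim|\zeta(t)|\sim N_J^{-5}e^{\ga_J(t-t_0)}.
\]
By continuity this holds on all of $[0,t_0]$, which proves the first assertion. It also shows that
\begin{equation}\label{eq:quiet}
|z_i|+|r_i|\lesssim N_i^{-\sigma}\quad\text{on }[0,t_0],\qquad1\le i\le J.
\end{equation}
In particular $t_i>t_0$ for all $i$. Lemma \ref{lem:cone} (b) with $t'=t_0$ gives $t_J\le t_0+\Delta_J$.

\textbf{The step from $j+1$ to $j$.} We use the time variable $\tau=\ga_j(t-t_{j+1})$ and the functions
\[
\tilde\zeta=\ga_j\zeta/F_0,\qquad\tilde\psi=\ga_j\psi/F_0,\qquad\varphi=F/F_0.
\]
Let $\tau_0<0$ correspond to $t=t_0$. By the induction hypothesis,
\[
|\tau_0|\le2\ga_j\Delta_{j+1}=\frac6A\log K\le\frac1{100}\log K.
\]
By \eqref{eq:slow} and \eqref{eq:quiet}, we also have $|\tau_0|\gtrsim\log K$. From \eqref{eq:Yclose}, \eqref{eq:quiet} and the first assertion we get $\norm{Y(t_0)}_0\lesssim N^{-2}$. Together with Lemma \ref{lem:triad} (b), this gives
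\begin{equation}\label{eq:phi}
|\tilde\zeta(\tau_0)|+\tilde\psi(\tau_0)\lesssim K^{-1/2},\qquad|\varphi(\tau)|\lesssim\min(1,e^{4\tau})+K^{-1/2}.
\end{equation}
As long as $t\le t_j$, \eqref{eq:cone} implies
\[
(|\tilde\zeta|+\tilde\psi)'\le2(|\tilde\zeta|+\tilde\psi)+2|\varphi|+CK^{-1/2}.
\]
Since $K^{-1/2}e^{2|\tau_0|}=o(1)$, Gronwall's inequality yields
\begin{equation}\label{eq:crude}
|\tilde\zeta(\tau)|+\tilde\psi(\tau)\lesssim e^{2\tau}.
\end{equation}

Fix $S\ge1$, to be chosen independently of $N_1$. For $\tau\le S$, \eqref{eq:crude} and \eqref{eq:Yclose} show that $\norm{P\Xa}_0=o(1)$, and so $|r_j|\le1$. By continuity, the whole interval $\tau_0\le\tau\le S$ lies before $t_j$, and $\Omega\lesssim1$ on it. Inserting \eqref{eq:crude} into \eqref{eq:cone}, we obtain on this interval
\begin{align*}
|\tilde\zeta'-\tilde\zeta-\varphi|&\le C(\ga_j^{-1}e^{2\tau}+K^{-1/2}),\\
\tilde\psi'&\le\tfrac1{100}\tilde\psi+|\varphi|+C(\ga_j^{-1}e^{2\tau}+K^{-1/2}).
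\end{align*}
We integrate and use \eqref{eq:phi}. With $C$ independent of $S$, the result is
\[
e^{-S}\tilde\zeta(S)=\int_{\tau_0}^Se^{-\tau}\varphi(\tau)\,d\tau+o(1),\qquad\tilde\psi(S)\le Ce^{S/100}+o(1).
\]
Now apply Lemma \ref{lem:triad} (c) to the triad at $N_{j+1}$. Since $\tau_0\to-\infty$, and \eqref{eq:phi} controls the part of the integral where $\tau$ is very negative,
\[
e^{-S}|\tilde\zeta(S)|=\Big|\int_{-\infty}^Se^{-\tau}h''(A^3\tau)\,d\tau\Big|+o(1).
\]
Two integrations by parts show that
\[
c_0:=\int_\R e^{-\tau}h''(A^3\tau)\,d\tau=A^{-6}\int_\R e^{-\tau}h(A^3\tau)\,d\tau>0.
\]
We choose first $S$ and then $N_1$ so large that
\[
|\tilde\zeta(S)|\ge\tfrac12c_0e^S\ge\max\big(100,\tilde\psi(S)\big).
\]
These choices do not depend on $j$, $J$ or $t_0$. Then \eqref{eq:incone} holds at $t'=t_{j+1}+S/\ga_j$, and $|\zeta(t')|\ge F_0/\ga_j\ge N^{-2}$. Lemma \ref{lem:cone} (b) gives
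\[
t_j\le t_{j+1}+\ga_j^{-1}\big(S+\tfrac52\log N\big)\le t_{j+1}+\Delta_j,
\]
which closes the induction.
\end{proof}

In particular $t_j<T+1$, so $|r_j(t_j)|=\ga_j/10$. Since $b^-_{2N_j}$ is a coordinate of $W$, Proposition \ref{prop:apriori} gives
\begin{equation}\label{eq:large}
\sup_{t_0\le t\le t_0+2\Delta_j}|n_{2N_j}(t)|\ge\frac{\ga_j}{10}-1\qquad(1\le j\le J).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $\delta$ with $s\le\frac12-\delta$ and $l\le-\delta$. By Lemma \ref{lem:reduction}, after rescaling $T$ and $t_0$, it suffices to prove the theorem for \eqref{eq:red}, with the norm $\norm\cdot_{-\delta}$ and the translation $y\mapsto y+\frac\pi2$.

Fix a large $N_1$ and $t_0\in[0,T)$. Let $X^J$ be the smooth solution with data \eqref{eq:data}. Proposition \ref{prop:apriori} and Lemma \ref{lem:bilinear} give, uniformly in $J$ and $t$,
\[
\norm{X^J}_{-\delta}\lesssim\varepsilon,\qquad\norm{(1-P_L)X^J}_{-\delta}\lesssim L^{-4\delta/5},\qquad\norm{\dot X^J}_{-\frac12-2\delta}\lesssim1.
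\]
By the Arzel\`a--Ascoli theorem, a subsequence converges in $\norm\cdot_{-\delta}$, uniformly on $[0,T]$. By Lemma \ref{lem:bilinear}, the limit $X$ solves \eqref{eq:X}. This gives (a). The nonzero coordinates of $X(0)$ are
\[
x_{N_j}=\ga_j,\qquad b^+_{M_j}=\rho_j\qquad(j\ge1).
\]
So $X(0)$ does not depend on $t_0$, and its norm $O(\varepsilon)$ is as small as we wish.

By Proposition \ref{prop:cascade}, $\Xa=0$ on $[0,t_0]$. Hence $n$ is $\frac\pi2$-periodic on this interval. For all large $j$, the bound \eqref{eq:large} passes to the limit. Since $2N_j\equiv2\pmod4$ and $\Delta_j\to0$, the periodicity fails along a sequence of times decreasing to $t_0$. This gives (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ill}]
(a) Theorem \ref{thm:main} provides two sequences of smooth solutions with different limits, whose data converge in $H^{s,l}$ to the same point. This point can be taken in any neighborhood of the origin.

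(b) Choose $\delta$ with $s\le\frac12-\delta$, take $J=1$ and $t_0=0$, and let $N_1\to\infty$. Then $n^\pm(0)=0$ and $\norm{v(0)}_{H^s}\lesssim\varepsilon\to0$. By \eqref{eq:large}, $\norm{n(t)}_{L^2}\gtrsim(\log N_1)^3$ at some time $t\le2\Delta_1\to0$. Lemma \ref{lem:reduction} transfers this to \eqref{eq:Z}. For $l\ge0$ it rules out continuity at the origin.
\end{proof}

\appendix

\section{}\label{sec:reduction}
Here we embed \eqref{eq:red} into \eqref{eq:Z}. Let $k,k'$ satisfy \eqref{eq:res}, and put
\[
k_*=\frac{k+k'}2,\qquad q=\frac{|k-k'|}2,\qquad e_*=\frac{k-k'}{|k-k'|}.
\]
Condition \eqref{eq:res} says that $2k_*\cdot e_*=\alpha$. For $L\in\N$, replacing $(k,k')$ by $(k+L(k-k'),\,k'-L(k-k'))$ keeps $k_*$ and $e_*$ fixed and multiplies $q$ by $2L+1$. We may therefore assume that
\[
c:=2\alpha/q\le1.
\]

\begin{lemma}\label{lem:reduction}
Let $(v,n^+,n^-)$ be a smooth solution of \eqref{eq:red} on $[0,q^2T]$, where $v$ has odd frequencies and $n^\pm$ have even frequencies. Put $y=q(e_*\cdot x-\alpha t)$ and
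\begin{align*}
u(t,x)&=(2q^3/\alpha)^{1/2}e^{i(k_*\cdot x-|k_*|^2t)}\,v(q^2t,y),\\
n(t,x)&=q^2(n^++n^-)(q^2t,y).
\end{align*}
Then $(u,n)$ is a smooth solution of \eqref{eq:Z} on $[0,T]\times\T$, and
\begin{equation}\label{eq:nt}
\pt n(t,x)=\alpha q^3\,\py(n^--n^+)(q^2t,y).
\end{equation}
These formulas define a bounded linear map
\[
C([0,q^2T];H^s\times H^l\times H^l)\to C([0,T];H^{s,l}).
\]
Translation in $x$ by $x_*=\frac\pi{2q}e_*$ corresponds to $y\mapsto y+\frac\pi2$.
\end{lemma}
\begin{proof}
The frequencies of $u$ lie in $k+(k-k')\Z$, and those of $n$ lie in $(k-k')\Z$. Both sets are contained in $\Lambda$, so the functions are defined on $\T$. In $i\pt u+\Delta u$, the terms with $\py v$ cancel because $2k_*\cdot e_*=\alpha$. What remains is the first equation of \eqref{eq:red}.

Let $\tilde n^\pm(t,x)=q^2n^\pm(q^2t,y)$ and $\partial_*=e_*\cdot\nabla$. Since $cq^2=2\alpha q$, the wave equations in \eqref{eq:red} become
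\[
(\pt\pm\alpha\partial_*)\tilde n^\pm=\mp\frac\alpha2\partial_*|u|^2.
\]
Their sum is \eqref{eq:nt}. Applying $\pt\mp\alpha\partial_*$ first and then summing gives $(\pt^2-\alpha^2\partial_*^2)n=\alpha^2\partial_*^2|u|^2$. This is the second equation of \eqref{eq:Z}, because $n$ and $|u|^2$ depend on $x$ only through $e_*\cdot x$. The last two assertions follow from the formulas.
\end{proof}

Finally, we check that the resonant speeds are dense when $d\ge2$. For $m\in\Lambda\setminus\{0\}$, every positive element of
\[
\{2k\cdot m/|m|-|m|:k\in\Lambda\}
\]
is a resonant speed. This set is a coset of an additive subgroup of $\R$. The directions of lattice vectors are dense in the sphere, so $m$ can be chosen almost, but not exactly, orthogonal to a fixed nonzero vector of $\Lambda$. The subgroup then contains a nonzero element as small as we wish.

\end{document}
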